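# A short proof of the dichotomy between tangencies and hyperbolicity on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Pujals and Sambarino that every surface diffeomorphism is a $C^1$ limit of Axiom A diffeomorphisms or of diffeomorphisms with a homoclinic tangency. Hyperbolicity is obtained by comparing the total area of one explicit sequence of boxes with the area of the surface. No theorem on wandering intervals and no Markov structure is needed.

## 1. Introduction

Hyperbolic diffeomorphisms are well understood, but they do not approximate every system. On surfaces, Newhouse [N] showed that homoclinic tangencies give rise to $C^2$ open sets of nonhyperbolic diffeomorphisms. Palis conjectured that homoclinic bifurcations account for every robust failure of hyperbolicity (see [PT]). Pujals and Sambarino [PS] proved this for surfaces in the $C^1$ topology. Our purpose is to give a simpler proof of their theorem. Throughout, $M$ is a compact Riemannian surface without boundary.

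**THEOREM A.** *Every $f\in\mathrm{Diff}^1(M)$ is a $C^1$ limit of diffeomorphisms with a homoclinic tangency, or of Axiom A diffeomorphisms.*

A *saddle* is a periodic point with one eigenvalue inside and one outside the unit circle. A *homoclinic tangency* is a nontransverse intersection of its stable and unstable manifolds. A compact invariant set is *hyperbolic* if its tangent bundle is the sum of a uniformly contracted and a uniformly expanded invariant subbundle. *Axiom A* means that the nonwandering set $\Omega(f)$ is hyperbolic and is the closure of the periodic points.

As in [PS], the proof passes through a weaker property. An invariant splitting $T_\Lambda M=E\oplus F$ into lines is *$(C,\lambda)$-dominated*, where $0<\lambda<1$, if
$$\|Df^n|_{E(x)}\|\le C\lambda^n\,\|Df^n|_{F(x)}\|\qquad(x\in\Lambda,\ n\ge0).$$
Such a splitting is unique along each orbit, and for fixed $(C,\lambda)$ it passes to limits of points and of diffeomorphisms. In particular it is continuous. By an *irrational circle* we mean a periodic, normally hyperbolic, $C^1$ simple closed curve whose return map is conjugate to an irrational rotation. It is either attracting or repelling. The main difficulty lies in the second theorem of [PS], which we also prove.

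**THEOREM B.** *Let $f$ be a $C^2$ diffeomorphism of $M$. Let $\Lambda\subset\Omega(f)$ be a compact invariant set with a dominated splitting, all of whose periodic points are saddles. Then $\Lambda$ is the disjoint union of a hyperbolic set and finitely many irrational circles.*

The hypothesis $\Lambda\subset\Omega(f)$ only excludes wandering orbits that converge to a circle, which would prevent such a decomposition. Theorem 3.1 below applies to arbitrary compact invariant sets.

The proof in [PS] extends Mañé's one-dimensional argument [M3]. It constructs $C^2$ center manifolds, proves a Denjoy theorem, and deduces that these manifolds shrink under iteration. It then builds boxes with a Markov property, estimates holonomies, and studies return maps, separately for minimal and nonminimal sets. Later extensions [CP], [CY] build on the same scheme.

None of these steps appears here. We study the series
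$$S(x)=\sum_{k\ge0}\|Df^{-k}|_{F(x)}\|.$$
Along the backward orbit of $x$ we place boxes, given by a formula, whose total area is at least a constant times $\log S(x)$. When $S(x)$ is large they must overlap. This has two consequences. First, $S$ is bounded near any nonperiodic point at which it is finite. Second, a minimal set on which $S\equiv\infty$ consists of irrational circles. Theorem B follows quickly. The reduction of Theorem A to Theorem B is also shortened: domination comes from one inequality between the norm and the trace of a $2\times2$ matrix, and no semicontinuity argument is needed.

Several ingredients have earlier sources.

- The height of the boxes is the scale in Schwartz's proof of Denjoy's theorem [Sch], and the times at which we place them are a version of Pliss times [Pl].
- Bounding lengths by areas, and using an extreme point of a minimal set, are ideas from [PS].
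- In §3.4, the argument with continua is that of Mañé [M1] and Kato [Ka], and the argument with chords is in the spirit of [BC].
- The perturbations of Section 2 descend from [Pl], [M2] and [PS]; see also [W] and [BGV].

The closest argument to §3.5 that we know is outlined in the announcement [YY, §3]. It also bounds lengths by volumes of tubes, and groups intersecting tubes by the difference of their times. Unlike ours, it starts from arcs already known to shrink, and it uses the Schwarzian derivative and Mañé's interval theorem. Results much stronger than Theorem A are proposed in [YY] and [Shi], with proofs that their authors describe as not yet fully checked. We use no result from these announcements or from [PS].

Section 2 derives Theorem A from Theorem B, and Section 3 proves Theorem B. The classical results that we quote are stated where they are used.

## 2. Proof of Theorem A

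Fix $f\in\mathrm{Diff}^1(M)$ which is not a limit of diffeomorphisms with a homoclinic tangency. We need two lemmas, proved in §2.1 and §2.2.

**LEMMA 2.0.1.** *There are a neighborhood $\mathcal V$ of $f$ and constants $n_0,C,\lambda$ such that, for $g\in\mathcal V$, every saddle orbit of $g$ of period at least $n_0$ has a $(C,\lambda)$-dominated splitting.*

**LEMMA 2.0.2.** *Let $g$ be a $C^2$ diffeomorphism and let $x\in\Omega(g)$ be nonperiodic. There are diffeomorphisms $g_i\to g$ in the $C^1$ topology, and saddles $p_i$ of $g_i$, such that $p_i\to x$.*

The next observation will be used twice.

*Remark* 2.1. Let $X\subset\Omega(g)$ be compact and invariant. Call a *piece* of $X$ the orbit of a sink, a source or an irrational circle contained in $X$. A nonwandering point in the basin of a piece belongs to that piece, so the pieces are disjoint and open in $X$. Suppose that their complement $X_0$ is hyperbolic, with one-dimensional bundles. Then there are finitely many pieces. Indeed, $X_0$ has an open neighborhood $U$ in which every compact invariant set is hyperbolic of the same type. So every piece meets $X\setminus U$, and this compact set meets only finitely many pieces.

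We now prove Theorem A. By the Kupka–Smale theorem (see [PM]), there is a $C^2$ diffeomorphism $g\in\mathcal V$, as close to $f$ as we wish, whose periodic points are all hyperbolic. Let $\Lambda$ be the compact set obtained from $\Omega(g)$ by removing the sinks and sources.

A nonperiodic point of $\Lambda$ is a limit of saddles as in Lemma 2.0.2, and their periods necessarily tend to infinity. By Lemma 2.0.1, every orbit in $\Lambda$ is therefore $(C,\lambda)$-dominated, except perhaps the finitely many saddle orbits of period less than $n_0$. After enlarging the constants, $\Lambda$ has a dominated splitting. By Theorem B and Remark 2.1, $\Omega(g)$ is the disjoint union of a hyperbolic set $\Omega_0$ and finitely many irrational circles.

It remains to remove the circles. Take small open neighborhoods $U$ of the attracting ones and $U'$ of the repelling ones, with $g(\overline U)\subset U$ and $g^{-1}(\overline{U'})\subset U'$. Circle diffeomorphisms whose nonwandering set is finite and hyperbolic are $C^1$ dense [PM]. So there is $g'$, arbitrarily $C^1$ close to $g$ and equal to $g$ outside $U\cup U'$, which preserves the union of the circles and has return maps of this kind.

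By the persistence of normal hyperbolicity [HPS, Theorem 4.1], the circles are still the maximal invariant sets in $U$ and $U'$, and their basins are invariantly fibered over them. Hence $\Omega(g')$ meets $\overline U\cup\overline{U'}$ in finitely many hyperbolic periodic orbits. An orbit segment of $g'$ with both ends outside $U\cup U'$ avoids $U\cup U'$, so it is an orbit segment of $g$. The rest of $\Omega(g')$ is thus contained in $\Omega_0$, and $\Omega(g')$ is hyperbolic.

By a theorem of Newhouse and Palis [NP], a diffeomorphism of a closed surface with hyperbolic nonwandering set satisfies Axiom A. This proves Theorem A. $\square$

### 2.1. Proof of Lemma 2.0.1

We use Franks' lemma, in the form given by the construction in [F].

> For every neighborhood $\mathcal U$ of a diffeomorphism there are a smaller neighborhood $\mathcal V$ and $\varepsilon>0$ with the following property. Let $O$ be a periodic orbit of $g\in\mathcal V$, and let $L_q:T_qM\to T_{g(q)}M$, $q\in O$, be linear maps with $\|L_q-Dg(q)\|\le\varepsilon$. Then some $g'\in\mathcal U$ coincides with $\exp_{g(q)}\circ L_q\circ\exp_q^{-1}$ near each $q\in O$.

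The *return matrix* of a point $p$ of period $n$ is $Dg^n(p)$. Let $R_\theta$ be the rotation by $\theta$. For a $2\times 2$ matrix $P$, put $\operatorname{tr}'P=\operatorname{tr}(R_{\pi/2}P)$, the difference of the off-diagonal entries. Then
$$\operatorname{tr}(R_\theta P)=\cos\theta\,\operatorname{tr}P+\sin\theta\,\operatorname{tr}'P,\qquad(\operatorname{tr}P)^2+(\operatorname{tr}'P)^2\ge\|P\|^2-2|\det P|.\tag{1}$$

**LEMMA 2.1.1.** *There are a neighborhood $\mathcal U$ of $f$ and $C_0>0$ such that every return matrix $P$ of every $g\in\mathcal U$ with $|\det P|\le1$ satisfies*
$$\|P\|\le C_0(1+|\operatorname{tr}P|).$$

*Proof.* Otherwise there are $g_i\to f$ and periodic points $p_i$ whose return matrices satisfy $|\det P_i|\le1$ and $\|P_i\|/(1+|\operatorname{tr}P_i|)\to\infty$. By (1) there are $\theta_i\to0$ with $\operatorname{tr}(R_{\theta_i}P_i)=3$. By Franks' lemma we may therefore assume that $\operatorname{tr}P_i=3$, and that the return map is linear near $p_i$ in the exponential chart. One eigenvalue of $P_i$ then lies in $(2,4)$ and the other in $(-\frac12,\frac12)$. Since $\|P_i\|\to\infty$, the angle $\alpha_i$ from the unstable line to the stable line tends to $0$.

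Let $\chi$ be a bump function supported in $(\frac34,\frac54)$ and equal to $1$ near $1$. In the chart at $p_i$ put
$$H_i(v)=R_{\alpha_i\chi(\|v\|/r_i)}\,v,$$
and extend $H_i$ by the identity. Its $C^1$ distance to the identity is $O(|\alpha_i|)$, however small $r_i$ is. For $r_i$ small enough, the return map of $H_i\circ g_i$ on the ball of radius $2r_i$ is $H_i\circ P_i$.

Let $I$ be a short segment of the unstable line around a point of norm $r_i$. Then $H_i(I)$ lies in the stable line. For $j\ge1$, the segments $P_i^{-j}I$ and $P_i^jH_i(I)$ miss the support of $H_i$. So $H_i(I)$ lies in both the unstable and the stable manifold of $p_i$ for $H_i\circ g_i$. These diffeomorphisms have tangencies and converge to $f$, a contradiction. $\square$

Let $\mathcal V$ and $\varepsilon$ be given by Franks' lemma for $\mathcal U$. We may assume that $Dg^{\pm1}$ is uniformly bounded on $\mathcal V$. Let $p$ be a saddle of $g\in\mathcal V$, with period $n$, return matrix $P$ and unstable eigenvalue $\sigma$. We may suppose $|\det P|\le1$, since the other case follows by applying the same argument to $f^{-1}$.

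Choose orthonormal bases along the orbit, with first vector in the stable direction. Then
$$Dg(g^i(p))=\begin{pmatrix}a_i&c_i\\0&b_i\end{pmatrix},$$
with entries $n$-periodic in $i\in\mathbb Z$. Put $r_{i,j}=\prod_{i\le l<j}a_l/b_l$. The upper right entry of $P$ is
$$\sigma\sum_{i=0}^{n-1}\frac{c_i}{b_i}\,r_{i+1,n}.$$
Replace each $c_i$ by $c_i\pm\varepsilon$, choosing the signs so that all the added terms have the sign of the original sum (a common sign if that sum is zero). The trace and determinant do not change. By Lemma 2.1.1, the new entry has modulus at most $3C_0|\sigma|$. Since we can start at any point of the orbit, there is a uniform constant $C_1$ such that
$$\sum_{k=0}^{n-1}|r_{j-k,j}|\le C_1\qquad\text{for all }j.$$

Fix an integer $n_0>2C_1$ and suppose $n\ge n_0$. For every $j$ there is then $1\le k<n_0$ with $|r_{j-k,j}|<\frac12$. Concatenating such blocks gives $|r_{i,j}|\le C_2\lambda^{j-i}$, with $\lambda=2^{-1/n_0}$ and $C_2$ uniform. Hence the numbers
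$$u_j=\sum_{i<j}\frac{c_i}{b_i}\,r_{i+1,j}$$
are $n$-periodic and uniformly bounded. The derivative sends $(1,0)$ to $a_j(1,0)$ and $(u_j,1)$ to $b_j(u_{j+1},1)$. These two directions form the required splitting. $\square$

### 2.2. Proof of Lemma 2.0.2

Pugh's closing lemma [Pu] gives $g_i\to g$ and periodic points $p_i\to x$ of $g_i$. Their orbits $O_i$ have periods $n_i\to\infty$. Passing to a subsequence, and to inverses if necessary, we may assume that the return matrices have $|\det|\le1$. We may also assume that the uniform measures on $O_i$ converge to a $g$-invariant measure $\nu$. We shall turn $O_i$ into a saddle orbit.

The support of $\nu$ contains no sink of $g$. Otherwise, for large $i$, the orbit $O_i$ would meet a small trapping neighborhood of the orbit of that sink, and so would lie in it. This contradicts $p_i\to x$. For a $C^2$ diffeomorphism, an ergodic measure with only negative Lyapunov exponents is carried by a sink [R, §6]. So the top exponent is nonnegative $\nu$-almost everywhere, and
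$$\int\log\|Dg^N\|\,d\nu\ge0\qquad\text{for all }N\ge1.$$

Fix a small $\varepsilon>0$. There is $c>0$ such that $\max(\|Bv\|,\|BR_\varepsilon v\|)\ge c\|B\|$ for every matrix $B$ and unit vector $v$. Choose $N$ with $c(1+\varepsilon)^N\ge e^2$, and put $\ell_i=\lfloor n_i/N\rfloor$. For large $i$, the mean of $\log\|Dg_i^N\|$ on $O_i$ is at least $-1$. Averaging over the starting point, we find $q\in O_i$ with
$$\prod_{j=0}^{\ell_i-1}\|B_j\|\ge e^{-\ell_i},\qquad B_j=Dg_i^N(g_i^{jN}(q)).$$

Follow a unit vector once around the orbit from $q$, modifying the derivatives as follows.

- At the start of the $j$-th block of length $N$, rotate by $0$ or $\varepsilon$, so that $B_j$ multiplies the length of the resulting vector by at least $c\|B_j\|$.
- After each step, stretch the current direction by $1+\varepsilon$ and the orthogonal one by $(1+\varepsilon)^{-1}$.

These changes have size $O(\varepsilon)$ and preserve determinants. After $\ell_i$ blocks the vector has length at least $e^{\ell_i}$, and fewer than $N$ steps remain. So the new return matrices satisfy $\|P_i\|\to\infty$.

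By (1), for large $i$ one of $P_i$ and $R_\varepsilon P_i$ has trace of modulus greater than $2$. As $|\det P_i|\le1$, it is the matrix of a saddle. Since $\varepsilon$ is arbitrary, Franks' lemma completes the proof. $\square$

## 3. Proof of Theorem B

It is enough to prove the following statement.

**THEOREM 3.1.** *Let $f$ be $C^2$, and let $\Lambda$ be a compact invariant set with a dominated splitting $E\oplus F$. Assume that its periodic points are saddles and that it contains no irrational circle. Then $E$ is uniformly contracted and $F$ is uniformly expanded.*

Indeed, in Theorem B the irrational circles are open in $\Lambda$. Their complement is hyperbolic by Theorem 3.1, and there are finitely many of them by Remark 2.1.

### 3.1. Proof of Theorem 3.1

By the symmetry between $f$ and $f^{-1}$, we need only treat $F$. For $x\in\Lambda$ and $n\in\mathbb Z$, put $b_n(x)=\|Df^n|_{F(x)}\|$. We use the following elementary criterion, valid for any continuous invariant line field on a compact invariant set:
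$$F\text{ is uniformly expanded unless some }x\text{ has }b_n(x)\le1\text{ for all }n\ge0.\tag{2}$$
In fact, if there is no such $x$, compactness lets us cut every orbit into blocks of bounded length, each expanding by a definite factor.

If $F$ is uniformly expanded on $\Lambda\cap\Omega(f)$, which contains the $\omega$-limit set of every point of $\Lambda$, then $b_n(x)\to\infty$ for all $x\in\Lambda$. By (2), we may therefore **assume from now on that $\Lambda\subset\Omega(f)$**.

Define
$$S_n(x)=\sum_{k=0}^nb_{-k}(x),\qquad S(x)=\lim_{n\to\infty} S_n(x),\qquad T_n(x)=\sum_{k=0}^nb_k(x).$$
The proof rests on three statements, proved in §3.2, §3.4 and §3.5 respectively.

**LEMMA 3.1.1.** *$T_n\to\infty$ uniformly on $\Lambda$.*

**PROPOSITION 3.1.** *A minimal set $K\subset\Lambda$ on which $S\equiv\infty$ is the orbit of an irrational circle.*

**MAIN LEMMA.** *If $y\in\Lambda$ is not periodic and $S(y)<\infty$, then $S$ is bounded on a neighborhood of $y$ in $\Lambda$.*

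Suppose that $F$ is not uniformly expanded, and take $x$ as in (2). Then
$$S(f^n(x))\ge S_n(f^n(x))=\frac{T_n(x)}{b_n(x)}\ge T_n(x)\longrightarrow\infty.$$
By the Main Lemma, $S=\infty$ at every nonperiodic point of $\omega(x)$.

Suppose $\omega(x)$ contains a periodic orbit $O$. It is a saddle orbit, and $F$ is its unstable direction. Since $b_n(x)\le1$, we have $x\notin W^s(O)$. So the orbit of $x$ repeatedly approaches $O$ and leaves it, and accumulates on a point of $W^u(O)\setminus O$. This point is not periodic, and $S$ converges there geometrically, a contradiction.

Thus $S\equiv\infty$ on $\omega(x)$. Proposition 3.1, applied to a minimal subset of $\omega(x)$, gives an irrational circle in $\Lambda$. This contradiction proves Theorem 3.1. $\square$

### 3.2. Coordinates and distortion

The function $\log(\|Df|_E\|/\|Df|_F\|)$ differs by a continuous coboundary from its average over $N$ iterates, which is negative for large $N$. So, after multiplying the norm on $E$ by a positive continuous function, there is $0<\kappa<1$ such that
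$$a(x)\le\kappa^3b(x),\qquad\text{where }a(x)=\|Df|_{E(x)}\|,\quad b(x)=b_1(x).$$
On $T_xM$ we use the norm $|v|=\max(|v^E|,|v^F|)$. It is uniformly equivalent to the Riemannian norm, and the corresponding norm of $Df(x)$ is $b(x)$. In what follows, $A$ and the constants in $O(\cdot)$ are uniform: they do not depend on points, times or small parameters.

Let $G_x=\exp_{f(x)}^{-1}\circ f\circ\exp_x$. Since $f$ is $C^2$, on a ball of uniform radius we have
$$DG_x(v)=Df(x)+O(|v|),\qquad\text{and hence}\qquad\|DG_x(v)\|\le b(x)e^{A|v|}.\tag{3}$$
Put $v_n=G_{f^{n-1}(x)}\circ\dots\circ G_x(v)$. As long as these vectors stay in that ball,
$$\max\Big(\frac{|v_n|}{|v|},\ \Big\|\frac{\partial v_n}{\partial v}\Big\|\Big)\le b_n(x)\exp\Big(A\sum_{j<n}|v_j|\Big).\tag{4}$$

*Proof of Lemma* 3.1.1. The functions $T_n$ are continuous and increase with $n$, so pointwise divergence suffices. Suppose $T=\lim T_n(x)<\infty$. Take $r>0$ small, with $e^{2ArT}\le2$. By (4) and induction, $|v_n|\le2r\,b_n(x)$ for all $n$ whenever $|v|\le r$. By (4) again, $\|Df^n\|\to0$ uniformly on a small closed disc $\Delta$ centered at $x$.

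Let $\Delta'$ be the concentric disc of half the radius. As $x$ is nonwandering, $f^n(\Delta')$ meets $\Delta'$ for arbitrarily large $n$. For a large such $n$, the map $f^n$ is a contraction of $\Delta$ into itself. Its fixed point is a sink in $\omega(x)\subset\Lambda$, a contradiction. $\square$

We need only the following weak form of the plaque family theorem [HPS, Theorem 5.5].

> There are $1$-Lipschitz maps $\varphi_x$, $x\in\Lambda$, from a ball of uniform radius in $E(x)$ to $F(x)$, with $\varphi_x(0)=0$, such that $G_x$ sends the part of the graph of $\varphi_x$ over a smaller uniform ball into the graph of $\varphi_{f(x)}$.

The *coordinates at $x$* of a nearby point $q$ are the vectors $s\in E(x)$ and $h\in F(x)$ defined by
$$q=\exp_x\big(s+\varphi_x(s)+h\big).$$
These charts are uniformly bi-Lipschitz. Write $|q|=\max(|s|,|h|)$. After enlarging $A$, the coordinates $(s',h')$ of $f(q)$ at $f(x)$ satisfy
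$$|s'|\le a(x)|s|+A|q|^2,\qquad h'=(1+\theta)\,Df(x)h\quad\text{with }|\theta|\le A|q|.\tag{5}$$

The first estimate is immediate from (3). For the second, let $v=s+\varphi_x(s)$. The point $G_x(v)$ lies on the graph of $\varphi_{f(x)}$, and (3) gives
$$G_x(v+h)-G_x(v)=Df(x)h+O(|q||h|).$$
The $E$-component of this difference is $O(|q||h|)$. Since $\varphi_{f(x)}$ is Lipschitz, $h'=Df(x)h+O(|q||h|)$. This gives (5), because $F$ is one-dimensional.

### 3.3. Boxes and area

Fix a small $\delta>0$; how small depends only on the constants above. For any point we write $x_k=f^{-k}(x)$. Given $x\in\Lambda$, abbreviate
$$w_k=b_{-k}(x),\qquad S_k=w_0+\dots+w_k,\qquad t_k=\delta\,\frac{w_k}{S_k}.$$
Note that $t_k\le\delta\min(1,w_k)$ and $b(x_k)=w_{k-1}/w_k$. Also $S_k\le\beta S_{k-1}$, where $\beta=1+\max_\Lambda(1/b)$.

*Definition.* An integer $k\ge0$ is *good* for $x$ if $\kappa^{-j}w_j\le\kappa^{-k}w_k$ for all $0\le j\le k$. For good $k$, the *box* $B_k$ is the set given in the coordinates at $x_k$ by
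$$|s|<\delta,\qquad|h|<t_k.$$

**LEMMA 3.3.1.** *Let $k$ be good and $q\in B_k$. For $0\le j\le k$, the point $f^{k-j}(q)$ has coordinates $(s_j,h_j)$ at $x_j$ satisfying*
$$\max(|s_j|,|h_j|)\le\max(\delta\kappa^{k-j},\,2t_j)\le2\delta.$$
*Moreover, $h_j$ is a positive multiple of $Df^{k-j}h_k$.*

*Proof.* Take $\delta$ so small that $2A\delta<1$ and $\prod_{i\ge0}(1+A\delta\kappa^i)\le2$. We also require that, for points with $|q|\le2\delta$, (5) implies
$$|s'|\le\kappa^2b\,|q|,\qquad|h'|\ge\kappa^2b\,|h|.$$
Put $e_j=\delta\kappa^{2(k-j)}w_j/w_k$. Then $e_{j-1}=\kappa^2b(x_j)e_j$, and $e_j\le\delta\kappa^{k-j}$ because $k$ is good. We prove by descending induction on $j$ that
$$|s_j|\le\max(e_j,|h_j|),\qquad\frac{|h_j|}{t_j}\le\prod_{0\le i<k-j}(1+A\delta\kappa^i).$$
These inequalities imply the stated bound, and they hold for $j=k$.

Assume them for some $j\ge1$. Then
$$|s_{j-1}|\le\kappa^2b(x_j)\max(e_j,|h_j|)\le\max(e_{j-1},|h_{j-1}|).$$
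Next, $1+2At_j\le1+w_j/S_j\le S_j/S_{j-1}$. So (5) gives
$$|h_{j-1}|\le\frac{w_{j-1}}{w_j}(1+2At_j)(1+A\delta\kappa^{k-j})\,|h_j|\le\frac{t_{j-1}}{t_j}(1+A\delta\kappa^{k-j})\,|h_j|.$$
This completes the induction. The last assertion holds because $|\theta|<1$ at every step. $\square$

**LEMMA 3.3.2.** *We have $\operatorname{area}(B_k)\le w_k$. There is $c=c(\delta)>0$, independent of $x$ and $n$, such that*
$$\sum_{k\le n,\ k\text{ good}}\operatorname{area}(B_k)\ge c\log S_n.$$

*Proof.* The area of $B_k$ is comparable to $\delta t_k\le\delta^2w_k$, which gives the first claim.

If $k$ is the last good integer not exceeding $j$, then $w_j\le\kappa^{j-k}w_k$, and so $t_j\le\kappa^{j-k}t_k$. Therefore
$$\log S_n=\sum_{j=1}^n\log\frac{S_j}{S_{j-1}}\le\sum_{j=1}^n\frac{w_j}{S_{j-1}}\le\frac\beta\delta\sum_{j=1}^nt_j\le\frac{\beta}{\delta(1-\kappa)}\sum_{k\le n,\ k\text{ good}}t_k.\qquad\square$$

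**LEMMA 3.3.3.** *Suppose that $k$ and $k+m$ are good, that $B_k\cap B_{k+m}\neq\emptyset$, and that $S_{k+m}\le L$. Then*
$$\max_{0\le j\le k}d(x_j,x_{j+m})\le A_1\delta,\qquad\sum_{j=0}^kd(x_j,x_{j+m})\le D,\qquad w_{k+m}\le D\,w_kw_m,$$
*where $A_1$ is uniform and $D$ depends only on $L$.*

*Proof.* Take $q$ in both boxes. Applying Lemma 3.3.1 twice to the point $f^{k-j}(q)$ gives
$$d(x_j,x_{j+m})=O(\delta\kappa^{k-j}+t_j+t_{j+m}).$$
Since $t_i\le\delta\min(1,w_i)$, the first two bounds follow. Now apply (4), along the orbit of $x_{k+m}$, to the nearby point $x_k$. After enlarging $D$, we get
$$\frac1{w_k}=b_k(x_k)\le D\,b_k(x_{k+m})=D\,\frac{w_m}{w_{k+m}}.\qquad\square$$

### 3.4. Minimal sets

We prove Proposition 3.1. Since $S$ is finite at saddles, $K$ has no periodic point.

The bundle $E$ is uniformly contracted on $K$. Otherwise (2), applied to $f^{-1}$ and $E$, gives $y\in K$ with $\|Df^{-n}|_{E(y)}\|\le1$ for all $n\ge0$. Domination then gives $S(y)<\infty$.

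We can thus use the strong stable manifold theorem [HPS, §5].

> Through each $y\in K$ passes an injectively immersed curve $W(y)$, its *leaf*, tangent to $E(y)$. Two leaves are equal or disjoint, and $f(W(y))=W(f(y))$. The arcs $W_{\rm loc}(y)$ of a fixed small size around $y$ vary continuously in the $C^1$ topology and are contracted at a uniform exponential rate.

Over $K$ we take these arcs as the plaques of §3.2. In a small rectangle around a point of $K$, the local leaves of nearby points of $K$ are graphs crossing from left to right. Any two of these graphs are equal or disjoint. They are ordered by the *height* at which they cross the middle vertical, and this height depends continuously on the point of $K$.

Note that $f^m(y)\notin W(y)$ for $m\ne0$. Otherwise the sequence $(f^{i|m|}(y))_{i\geq 0}$ would be Cauchy, and would converge to a periodic point of $K$.

A *continuum* will mean a compact connected set with more than one point.

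**Step 1: $K$ contains a continuum.** Otherwise $K$ is totally disconnected. It then has a nonempty open and closed subset $K_0$ lying near the center of one rectangle. Choose $z\in K_0$ of maximal height. Take $\delta$ much smaller than both the rectangle and the distance from $K_0$ to $K\setminus K_0$.

Consider the boxes of $z$. Let $B_k^+$ be the open half of $B_k$ on which $Df^kh$ points upward at $z$. By Lemma 3.3.1, $f^k(B_k^+)$ lies strictly above $W_{\rm loc}(z)$ and within $O(\delta)$ of $z$. Since $S(z)=\infty$, Lemma 3.3.2 shows that these halves have infinite total area. So $B_k^+$ meets $B_{k+m}^+$ for some $k$ and some $m\ge1$.

The set $Y=f^k(B_{k+m}^+)$ is connected, has diameter $O(\delta)$, and has $z_m$ in its closure. It meets $f^k(B_k^+)$, so it lies within $O(\delta)$ of $z$ and has a point above $W_{\rm loc}(z)$. In particular $z_m\in K_0$. Since $z_m\notin W(z)$, the point $z_m$ is strictly below $W_{\rm loc}(z)$. Hence $Y$ contains a point $q\in W_{\rm loc}(z)$.

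Now $f^m(q)\in f^{k+m}(B^+_{k+m})$ is strictly above $W_{\rm loc}(z)$ and within $O(\delta)$ of $z$. By the contraction of leaves, it also lies on $W_{\rm loc}(f^m(z))$, within $O(\delta)$ of $f^m(z)$. So $f^m(z)$ belongs to $K_0$ and is higher than $z$, a contradiction.

**Step 2: $K$ contains no arc of a leaf, and for each $\varepsilon>0$ it contains a continuum $X$ with $\operatorname{diam}f^n(X)\le\varepsilon$ for all $n\ge0$.** We use two standard facts [Na]. The continua in $K$ of diameter at least $\eta>0$ form a compact set in the Hausdorff metric. Each of them contains, through any of its points, a continuum of diameter exactly $\eta$.

Let $g$ be a nonzero power of $f$. The following situation is impossible:

> $(*)$ $\mathcal C$ is a nonempty family of continua in $K$ of diameter $\eta$. For every $X\in\mathcal C$, the set $g(X)$ has diameter greater than $5\eta$, and all its subcontinua of diameter $\eta$ belong to $\mathcal C$.

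Indeed, fix $X_0\in\mathcal C$. Given $X_i\in\mathcal C$, the set $g(X_i)$ has a point at distance greater than $2\eta$ from $X_0$. So it contains some $X_{i+1}\in\mathcal C$ at distance at least $\eta$ from $X_0$. A point of the nested intersection $\bigcap_i g^{-i}(X_i)$ is then not recurrent for $g$. But points of a minimal set are recurrent for every power of $f$.

Suppose $K$ contains an arc of a leaf. Backward iteration expands local leaves uniformly. So $(*)$ holds for the family of all such arcs of a small diameter $\eta$, with $g=f^{-N}$ and $N$ large. This proves the first assertion.

Suppose the second assertion fails for some $\varepsilon$. By compactness, for each $\eta>0$ there is $N(\eta)$ such that every continuum of diameter at least $\eta$ has an iterate of diameter greater than $\varepsilon$ at some time in $[1,N(\eta)]$. From then on this recurs at least once every $N(\varepsilon)$ steps. So the diameter stays greater than a constant $\varepsilon'\in(0,\varepsilon)$ that depends only on $\varepsilon$. Then $(*)$ holds for the family of all continua of diameter $\eta=\varepsilon'/5$, with $g=f^{N(\eta)}$; this family is nonempty by Step 1. This proves the second assertion.

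**Step 3: distinct points of $K$ are not forward asymptotic.** Take $X$ as in Step 2, with $\varepsilon$ small. It is not contained in a local leaf, so the heights of its points fill a nondegenerate interval. Choose $y\in X$ whose height is interior to this interval.

By recurrence, there are arbitrarily large $m$ such that $f^m(y)$ lies on the local leaf of a point of $X$, within $2\varepsilon$ of that point. Then $d(f^n(y),f^{n+m}(y))=O(\varepsilon)$ for all $n\ge0$. The forward orbit of $y$ is dense in $K$, so $f^m$ is $O(\varepsilon)$-close to the identity on $K$. Letting $\varepsilon\to0$, we get $m_i\to\infty$ with $f^{m_i}\to\mathrm{id}$ on $K$. The claim follows.

**Step 4: $K$ is a union of circles.** Consider chords $v=\exp_y^{-1}(y')$, where $y\ne y'$ are in $K$. We claim that, for each $0<\gamma<1$, all sufficiently short chords satisfy $|v^E|<\gamma|v^F|$.

Under one backward iteration of its endpoints, a chord $v$ becomes $Df^{-1}v+O(|v|^2)$. By domination and the uniform contraction of $E$, there is $\varepsilon>0$ with the following property. A chord in the cone $|v^E|\ge\gamma|v^F|$ stays in that cone under backward iteration, and grows at a uniform exponential rate, until its length first exceeds $\varepsilon$. Suppose there are arbitrarily short chords in the cone. Stop each one at that moment, and take a limit of the endpoints. We obtain two distinct points of $K$ that are forward asymptotic, contrary to Step 3. This proves the claim.

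Since $F$ is continuous, $K$ is therefore locally a graph over a closed subset of an axis parallel to $F$, and the directions of shrinking chords converge to $F$. A small continuum in $K$ projects onto an interval of that axis. So near some point, $K$ is a $C^1$ arc tangent to $F$. The set of such points is open in $K$ and invariant, so it is all of $K$.

Thus $K$ is a finite union of $C^1$ circles tangent to $F$, and they are normally contracted. By minimality they are cyclically permuted and their return maps are minimal. By Poincaré's classification, these maps are conjugate to irrational rotations. $\square$

### 3.5. Proof of the Main Lemma

We first choose $\delta$. If $\sum_jd(y_j,y_{j+p})<\infty$ for some $p\ge1$, then $(y_{ip})_i$ is a Cauchy sequence and $\alpha(y)$ is a periodic orbit. In that case $\inf_{j\ge1}d(y,y_j)>0$, since $y$ is not periodic. So in all cases we can fix $\delta$ so small that no $p\ge1$ satisfies both
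$$d(y,y_p)\le2A_1\delta\qquad\text{and}\qquad\sum_{j\ge0}d(y_j,y_{j+p})<\infty.\tag{6}$$
With $c$ from Lemma 3.3.2, choose $L$ such that
$$c\log(L/\beta)\ge\operatorname{area}(M)+S(y)+2,$$
and let $D=D(L)$ be given by Lemma 3.3.3. We show that $S\le L/\beta$ near $y$.

Suppose instead that $S(x)>L/\beta$ for a sequence of points $x\in\Lambda$ tending to $y$. We omit the index of this sequence; the numbers $w_k$ and the boxes $B_k$ are those of $x$. Let $n=n(x)$ be the first integer with $S_n(x)>L/\beta$. Then $S_n(x)\le L$. Since each $S_k$ is continuous, we can also choose integers $J=J(x)\to\infty$ with $S_J(x)\le S(y)+1$.

Let $\mathcal M=\mathcal M(x)$ be the set of $m\ge1$ such that $B_k$ meets $B_{k+m}$ for some good $k$ and $k+m$ in $(J,n]$. We shall bound $\sum_{m\in\mathcal M}w_m$ from below and from above.

*The lower bound.* By Lemma 3.3.2, the boxes with index at most $J$ have total area at most $S(y)+1$. So those with index in $(J,n]$ have total area at least $\operatorname{area}(M)+1$. Within this family, the boxes that meet no box of smaller index are pairwise disjoint. The others therefore have total area at least $1$. Each of them is some $B_{k+m}$ meeting $B_k$, with $m\in\mathcal M$, and has area at most $w_{k+m}\le Dw_kw_m$. Summing over $k$ and $m$ gives
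$$1\le DL\sum_{m\in\mathcal M}w_m.\tag{7}$$

*The upper bound.* Fix $N\ge1$. We claim that, far enough along the sequence, distinct elements of $\mathcal M\cup\{0\}$ differ by more than $N$.

Otherwise, along a subsequence, this set contains $m=m(x)$ and $m+p$ for a fixed $p\ge1$, and $x_m$ converges to a point $z$. Since $J\to\infty$, we can pass to the limit in the first two bounds of Lemma 3.3.3, which are trivial when $m=0$. We find that both sequences
$$\big(d(y_j,z_j)\big)_{j\ge0}\qquad\text{and}\qquad\big(d(y_j,z_{j+p})\big)_{j\ge0}$$
are summable and bounded by $A_1\delta$. The inequality
$$d(y_j,y_{j+p})\le d(y_j,z_{j+p})+d(z_{j+p},y_{j+p})$$
then shows that $p$ satisfies (6). This contradiction proves the claim.

The intervals $[m-N,m]$, $m\in\mathcal M$, are therefore disjoint and contained in $[0,n]$. Since
$$w_m\,T_N(x_m)=w_m+w_{m-1}+\dots+w_{m-N},$$
we obtain
$$\Big(\min_\Lambda T_N\Big)\sum_{m\in\mathcal M}w_m\le S_n(x)\le L.\tag{8}$$

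By (7) and (8), $\min_\Lambda T_N\le DL^2$ for every $N$. This contradicts Lemma 3.1.1. The Main Lemma is proved, and with it Theorems B and A. $\square$
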